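\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{A short proof that the independence graph is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two elements of a finite group are adjacent in its independence graph when
some minimal generating set contains both. Using the classification of the
finite simple groups, Lucchini showed that the non-isolated vertices of this
graph form a single connected component. We prove this in a few lines from
the definitions, and find that the diameter of the component is at most~$3$.
\end{abstract}

\maketitle

\section{Introduction}

The generating pairs of a finite group are the edges of its generating graph,
whose study goes back to Liebeck and Shalev \cite{LS}. Much of the work on
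this graph asks whether it is connected once the isolated vertices are
discarded: see \cite{LN} for an account. In order to include groups that need
more than two generators, Lucchini \cite{ind} replaced generating pairs with
minimal generating sets, that is, generating sets none of whose proper subsets
generates the group.

We keep his notation. The \emph{independence graph} $\Gamma(G)$ of a finite
group $G$ has vertex set $G$, and two distinct elements are adjacent when they
lie in a common minimal generating set. Deleting the isolated vertices leaves
a graph $\Delta(G)$, with vertex set $V(G)$. As in \cite{ind}, a graph without
vertices counts as connected. We prove the following.

\begin{thm}\label{main}
For every finite group $G$, the graph $\Delta(G)$ is connected, and any two of
its vertices are at distance at most $3$.
\end{thm}

The connectivity is the main result of \cite{ind}. It is proved there by
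induction on $|G|$, through a reduction to groups whose proper quotients are
all cyclic, followed by a case analysis. The case of a non-abelian socle needs
a theorem of Breuer, Guralnick and Kantor \cite{BGK} on the generation of
almost simple groups, and hence the classification of the finite simple
groups. The later treatment of the hypergraph of minimal generating sets in
\cite{hyp} quotes this result. We know of no other proof, and of no earlier
bound on the diameter. Barbieri and Rekv\'enyi \cite{BR} have an elementary
proof of the analogous statement for the complement of the power graph, but
that graph has in general more edges than $\Gamma(G)$, so their result does
not give Theorem~\ref{main}.

Our proof has no induction and no case analysis, and it quotes no earlier
result. It combines two known devices. The first is to extract a minimal
generating set from a maximal subgroup together with one element outside it;
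this is how the isolated vertices are determined in \cite[Lemma~4]{ind}. The
second is to find a common neighbour of two vertices from the fact that no
group is the union of two proper subgroups. This is the standard argument for
the non-commuting graph \cite{AAM}, where the two subgroups are centralizers,
and Cameron, Freedman and Roney-Dougal \cite{CFR} apply it inside proper
subgroups to study the non-commuting, non-generating graph. What we add is
Lemma~\ref{key}, which provides a substitute for the centralizer.

Section~\ref{proof} contains the whole proof. Section~\ref{last} collects some
by-products and a question.

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{key}
Let $M$ be a maximal subgroup of $G$ and let $x\in V(G)\setminus M$. Then the
elements of $M$ that are not adjacent to $x$ generate a proper subgroup $M_x$
of $M$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these elements, and suppose that $\langle S\rangle=M$.
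By the maximality of $M$, the set $S\cup\{x\}$ generates $G$, so it contains a
minimal generating set $X$ of $G$. Since $X\not\subseteq M$, we have $x\in X$.
Any other element of $X$ would be adjacent to $x$ and would lie in $S$, which
is impossible. So $X=\{x\}$ and $G=\langle x\rangle$. But then $\{x\}$ is the
only minimal generating set containing $x$, contrary to $x\in V(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x,y\in V(G)$, and take minimal generating sets $X$ and $Y$ of $G$ with
$x\in X$ and $y\in Y$. Since $X\setminus\{x\}$ does not generate $G$, it lies
in a maximal subgroup $M$, and $x\notin M$. Since $Y$ generates $G$, there
exists $w\in Y\setminus M$. This element is equal or adjacent to $y$, so it
belongs to $V(G)$.

By Lemma~\ref{key}, $M_x$ and $M_w$ are proper subgroups of $M$. Each has at
most $|M|/2$ elements and both contain the identity, so some $z\in M$ lies in
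neither. Then $z$ is adjacent to both $x$ and $w$, and therefore $\Delta(G)$
contains a path of length at most $3$ from $x$ to $y$.
\end{proof}

\section{Remarks and questions}\label{last}

Theorem~\ref{main} remains true, with the same definitions, for every finitely
generated group. Indeed, in such a group each generating set contains a finite
one, and hence a minimal one, and each proper subgroup lies in a maximal
subgroup by Zorn's lemma. It only remains to replace the counting in the last
step. If one of $M_x$ and $M_w$ contains the other, then their union is a
proper subgroup of $M$; otherwise take $z=ab$ with $a\in M_x\setminus M_w$ and
$b\in M_w\setminus M_x$.

On the other hand, Lemma~\ref{key} gives no control on the size of the minimal
generating sets involved. So the method does not recover the results on
generating sets of a prescribed size in \cite[Theorem~2]{ind} and \cite{LN}.

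The lemma also shows that two vertices can be at distance $3$ only in special
circumstances.

\begin{prop}
Let $G$ be a finite group and suppose that $x,y\in V(G)$ have no common
neighbour. Then each maximal subgroup of $G$ contains $x$ or $y$, and
$[x,y]\in\frat(G)$.
\end{prop}

\begin{proof}
If a maximal subgroup $M$ contained neither $x$ nor $y$, then any element of
$M\setminus(M_x\cup M_y)$ would be a common neighbour. This proves the first
assertion. Now let $G$ act on the cosets of an arbitrary maximal subgroup $M$.
The point stabilizers are maximal subgroups, so each point is fixed by $x$ or
by $y$. The permutations induced by $x$ and $y$ thus have disjoint supports,
and they commute. Hence $[x,y]\in M$. As $M$ was arbitrary,
$[x,y]\in\frat(G)$.
\end{proof}

If $V(G)$ contains an element $x$ of order greater than $2$, then $x$ and
$x^{-1}$ are distinct non-adjacent vertices of $\Delta(G)$. So the best
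general bound on the diameter is either $2$ or $3$. We do not know which.

\begin{question}
Is there a finite group $G$ for which $\Delta(G)$ has diameter $3$?
\end{question}

\end{document}
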